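\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
\textbf{A SHORT PROOF OF LOCAL EXISTENCE FOR MEAN CURVATURE MOTION OF GRAPHS WITH CONSTANT CONTACT ANGLE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Freire's local existence and uniqueness theorem for graphs that move by mean curvature and meet $\R^n$ at a constant angle along a free boundary. The angle and orthogonality conditions are combined into one quadratic equation. Its symmetry allows the linearized system to be solved using only the scalar Dirichlet and Neumann problems. The argument covers unbounded domains, and needs the initial graph to be only $C^{2+\alpha}$.
\end{abstract}

\vspace{.5cm}

\textbf{1. Moving graphs with a prescribed contact angle.}
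\vspace{.2cm}

Fix $0<\beta<1$. Let $\Sigma_t\subset\R^{n+1}$ be the graph of a function $w(t)$ on an open set $D(t)\subset\R^n$, which may be unbounded or disconnected, and let $N$ be its upward unit normal. We ask that $\Sigma_t$ move with normal velocity equal to its mean curvature $H$, subject to the `contact' and `angle' conditions:
$$w=0,\qquad \la N,e_{n+1}\ra=\beta\qquad\mbox{on }\partial D(t).$$

Freire \cite{F} transfers this free boundary problem to the fixed domain $D=D(0)$. He seeks parametrizations $F=[\varphi,u]:\bar D\times[0,T]\to\R^n\times\R$, with $D\varphi$ invertible, solving:
$$F_t=g^{ij}(DF)F_{ij},\qquad g_{ij}(DF)=\la F_i,F_j\ra,\eqno(1.1)$$
$$u=0,\qquad \la N,e_{n+1}\ra=\beta,\qquad \la\varphi_\tau,\varphi_\nu\ra=0\quad(\tau\in T\partial D)\qquad\mbox{on }\partial D.\eqno(1.2)$$
Here $(g^{ij})=(g_{ij})^{-1}$, $\nu$ is the inner unit normal of $D$, and subscripts on maps denote derivatives. The normal component of (1.1) is $\la F_t,N\ra=H$. The last condition in (1.2), `orthogonality', restricts only the parametrization.
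\vspace{.2cm}

As in \cite{F}, regularity is understood uniformly. We call $\Sigma_0=\mbox{graph }w_0$ a \emph{$C^{2+\alpha}$ graph} if $Dw_0$ has finite $C^{1+\alpha}(\bar D)$ norm and $D$ is uniformly $C^{2+\alpha}$. The latter means that $D$ has boundary charts on balls of a fixed radius, with fixed $C^{2+\alpha}$ bounds for the charts and their inverses. If $D$ is unbounded, the maps $w$ and $F$ themselves need not be bounded, but all other terms in their H\"older norms are required to be finite. Put $Q^T=\bar D\times[0,T]$ and $S^T=\partial D\times[0,T]$.
\vspace{.2cm}

\textbf{Theorem 1.1.} Let $0<\alpha<1$, and let $\Sigma_0=\mbox{graph }w_0$ be a $C^{2+\alpha}$ graph over $D$ for which the contact and angle conditions hold. There are a $C^{2+\alpha}$ diffeomorphism $\varphi_0$ of $\bar D$, with the 1-jet of the identity on $\partial D$, and a time $T>0$ depending only on $\Sigma_0$, such that (1.1)--(1.2) has exactly one solution $F\in C^{2+\alpha,1+\alpha/2}(Q^T;\R^{n+1})$ with initial value $F_0=[\varphi_0,w_0\circ\varphi_0]$.

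Each $\varphi(t)$ is a diffeomorphism of $D$ onto a uniformly $C^{2+\alpha}$ open set $D(t)$, and $F(t)$ parametrizes a $C^{2+\alpha}$ graph over $D(t)$.
\vspace{.2cm}

\emph{Remark 1.1.} This contains the main theorem of \cite{F} (Theorem 1.1 there, restated as Theorem 8.1), in which $\Sigma_0$ is assumed to be $C^{3+\bar\alpha}$ and $\alpha=\bar\alpha^2$. In particular, the drop in regularity discussed in \cite[Remark 4.3]{F} can be avoided. We do not treat the second part of \cite{F}, on concavity and continuation.
\vspace{.2cm}

The proof rests on an observation made in section 2. For a suitable constant Lorentzian metric on $\R^{n+1}$, the angle condition says that the tangent hyperplane is lightlike, and orthogonality says that $F_\nu$ is its null direction. The two conditions thus become a single equation $B(F,F)=0$, with $B$ bilinear. After choosing $F_0$ (section 3), we linearize by expanding a product (section 4). One elementary lemma supplies all the H\"older estimates (section 5). By the symmetry of the metric, one component of the unknown satisfies a Neumann condition of its own, and this is enough to solve the linear system (section 6). A contraction argument ends the proof (section 7). The results we quote are scalar linear Schauder theory, the method of continuity and Whitney's extension theorem.
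\vspace{.2cm}

The system (1.1)--(1.2), the correction of the 2-jet of $\varphi_0$ and the fixed-point scheme are taken from \cite{F}. They have precedents for networks of curves in \cite{BR} and \cite{MNT}. In \cite{F} the normal is expanded in determinants, the complementarity (Lopatinskii--Shapiro) condition is checked by Fourier--Laplace transform, and the theory of general parabolic systems is applied. The boundary symbol found there is triangular, a structure that also underlies our section 6. The extensions to variable angles \cite[Appendix B]{BK} and to anisotropic flows \cite{K} follow the same route.

Depner, Garcke and Kohsaka \cite{DGK} treat compact clusters with triple junctions in a different parametrization, again using complementarity. They allow $C^{2+\alpha}$ data by working over a smoother reference surface; the smoothing of a vector field in section 6 is in the same spirit. Schulze and White \cite[section 3]{SW} obtain a priori estimates near a flat triple junction by applying scalar Schauder estimates to suitable combinations of components, as we do in section 6. Finally, a single hypersurface with boundary can be written as a scalar graph over a reference hypersurface, as Stahl \cite{St} does for right angles. That yields the moving hypersurfaces, but not the parametrization asserted in Theorem 1.1. We have not found the quadratic form of the boundary conditions in the literature.
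\vspace{.4cm}

\textbf{2. The boundary conditions as a null condition.} Let $\beta_0=\sqrt{1-\beta^2}$ and $\lambda=\beta/\beta_0$. On $\R^n\times\R$ consider the symmetric bilinear form:
$$\la[y,z],[y',z']\ra_*=\la y,y'\ra-\lambda^2zz'.$$
For maps $F,G:\bar D\to\R^{n+1}$, define $B(F,G):\partial D\to\R^n$ by:
$$B(F,G)=\big(\la F_i,G_\nu\ra_*\big)_{i=1}^n.$$
Although $B$ is not symmetric, its normal component is:
$$\nu\cdot B(F,G)=\la F_\nu,G_\nu\ra_*=\nu\cdot B(G,F).\eqno(2.1)$$

\textbf{Lemma 2.1.} Let $F=[\varphi,u]$ be $C^1$ on $\bar D$, with $u=0$ and $D\varphi$ invertible on $\partial D$. Then the angle and orthogonality conditions both hold if and only if $B(F,F)=0$.
\vspace{.2cm}

\emph{Proof.} At a boundary point, define $p\in\R^n$ by $u_i=\la p,\varphi_i\ra$ for $i=1,\dots,n$. Then $N=[-p,1]/\sqrt{1+|p|^2}$, so the angle condition reads $\lambda|p|=1$. Also, $\la p,\varphi_\tau\ra=u_\tau=0$ for $\tau\in T\partial D$. Since $\la F_i,F_\nu\ra_*=\la\varphi_i,\varphi_\nu-\lambda^2u_\nu p\ra$, the equation $B(F,F)=0$ is equivalent to:
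$$\varphi_\nu=\lambda^2u_\nu\,p.\eqno(2.2)$$
If (2.2) holds, orthogonality follows at once. Moreover $u_\nu\neq0$, because $\varphi_\nu\neq0$. The inner product of (2.2) with $p$ is $u_\nu=\lambda^2|p|^2u_\nu$, which gives the angle condition.

Conversely, assume both conditions. Then $\varphi_\nu$ and $p\neq0$ are orthogonal to the hyperplane $D\varphi(T\partial D)$, so $\varphi_\nu=cp$ for some $c\in\R$. Hence $u_\nu=c|p|^2=c/\lambda^2$, and (2.2) holds. \hfill$\Box$
\vspace{.4cm}

\textbf{3. Compatible initial data.} Since $u=0$ on $S^T$, a solution must satisfy $g^{ij}u_{ij}=u_t=0$ there. Accordingly, we call $F_0=[\varphi_0,u_0]$ \emph{admissible} if $DF_0\in C^{1+\alpha}(\bar D)$, the matrix $D\varphi_0$ has a bounded inverse on $\bar D$, and:
$$u_0=0,\qquad B(F_0,F_0)=0,\qquad g^{ij}(DF_0)u_{0ij}=0\qquad\mbox{on }\partial D.\eqno(3.1)$$
The graph parametrization of $\Sigma_0$ has all these properties except possibly the last, which can be arranged by a change of variables.
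\vspace{.2cm}

\textbf{Lemma 3.1.} Let $\Sigma_0$ be as in Theorem 1.1. There is a $C^{2+\alpha}$ diffeomorphism $\varphi_0$ of $\R^n$, with $|D\varphi_0-\mathbb I|\le1/4$ and $\varphi_0(D)=D$, which has the 1-jet of the identity on $\partial D$ and makes $F_0=[\varphi_0,w_0\circ\varphi_0]$ admissible.
\vspace{.2cm}

This is a direct application of Whitney's extension theorem; see the Appendix.
\vspace{.4cm}

\textbf{4. Linearization.} Let $F_0$ be \emph{any} admissible map. (This generality will be used for uniqueness.) The matrix $a^{ij}=g^{ij}(DF_0)$ is uniformly positive definite, and both it and $(D\varphi_0)^{-1}$ belong to $C^{1+\alpha}(\bar D)$. Set:
$$L=\partial_t-a^{ij}\partial_i\partial_j,\qquad F=F_0+V,\qquad V=[\psi,v].$$
We look for $V$ in the first of the following two Banach spaces:
$$X=\{V\in C^{2+\alpha,1+\alpha/2}(Q^T;\R^{n+1}):\ V=0\mbox{ at }t=0,\ \ v=0\mbox{ on }S^T\},$$
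\begin{multline*}
Y=\{(f,b)\in C^{\alpha,\alpha/2}(Q^T;\R^{n+1})\times C^{1+\alpha,(1+\alpha)/2}(S^T;\R^n):\\ f^{n+1}=0\mbox{ and }b=0\mbox{ on }\partial D\times\{0\}\}.
\end{multline*}
For $0\le\theta\le1$ define:
$$P_\theta V=\big(LV,\ B(F_0,V)+\theta B(V,F_0)\big),$$
$${\cal R}(V)=\big(a^{ij}F_{0ij}+(g^{ij}(DF)-a^{ij})F_{ij},\ -B(V,V)\big).$$
As $B$ is bilinear and $B(F_0,F_0)=0$, the equations (1.1) and $B(F,F)=0$ together are equivalent to:
$$P_1V={\cal R}(V).\eqno(4.1)$$
If $V\in X$, then $DV$, $D^2V$ and $v_t$ vanish on $\partial D\times\{0\}$. So $P_\theta$ is a bounded linear map from $X$ to $Y$. By the last condition in (3.1), ${\cal R}(V)$ also satisfies the vanishing conditions that define $Y$.
\vspace{.4cm}

\textbf{5. H\"older estimates for short times.} From now on $T\le1$, and:
$$\delta=T^{\min\{\alpha,1-\alpha\}/2}.$$
Constants $C$ may depend on $n,\alpha,\beta,D$ and $F_0$, but \emph{not on $T$}.
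\vspace{.2cm}

\emph{Notation.} Let $|f|_0$ be the supremum norm on $Q^T$, and let $[f]_x^{(\gamma)}$, $[f]_t^{(\gamma)}$ be the H\"older seminorms in space and in time. The parabolic norms are:
$$\|f\|_\alpha=|f|_0+[f]_x^{(\alpha)}+[f]_t^{(\alpha/2)},\qquad
\|f\|_{1+\alpha}=|f|_0+[f]_t^{((1+\alpha)/2)}+\|Df\|_\alpha,$$
$$\|f\|=\|f\|_{2+\alpha}=|f|_0+\|f_t\|_\alpha+\|Df\|_{1+\alpha}.$$
Norms on $S^T$ are defined through the boundary charts, and $\|(f,b)\|_Y=\|f\|_\alpha+\|b\|_{1+\alpha}$. Restriction to $S^T$ and multiplication by a fixed $C^{1+\alpha}$ function of $x$ are bounded for $\|\cdot\|_{1+\alpha}$, uniformly in $T$. We fix an extension of $\nu$ in $C^{1+\alpha}(\bar D)$.
\vspace{.2cm}

Nearby points $x,y\in\bar D$ are joined in $\bar D$ by a path of length at most $C|x-y|$. Hence, for all $x,y\in\bar D$:
$$|f(x,t)-f(y,t)|\le C(|f|_0+|Df|_0)\min\{1,|x-y|\}.\eqno(5.1)$$
In particular $\|f\|_\alpha\le C\|f\|_{1+\alpha}$. Recall also that $\|af\|_\alpha\le\|a\|_\alpha\|f\|_\alpha$.
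\vspace{.2cm}

\textbf{Lemma 5.1.} If $f=0$ at $t=0$, then:

(i) $\|f\|_\alpha+|Df|_0\le C\delta\|f\|_{1+\alpha}$;

(ii) $\|f\|_{1+\alpha}\le C\delta\|f\|_{2+\alpha}$;

(iii) $\|af\|_{1+\alpha}\le C(|a|_0+\delta\|a\|_{1+\alpha})\|f\|_{1+\alpha}$ for every $a\in C^{1+\alpha,(1+\alpha)/2}(Q^T)$.
\vspace{.2cm}

\emph{Proof.} Since $f$ and $Df$ vanish at $t=0$, each of $|f|_0$, $|Df|_0$ and $[f]_t^{(\alpha/2)}$ is at most $T^{\alpha/2}\|f\|_{1+\alpha}$. With (5.1) this gives (i). For (ii), apply (i) to $Df$ and note that $|f|_0+[f]_t^{((1+\alpha)/2)}\le2T^{(1-\alpha)/2}|f_t|_0$. For (iii), the product rule gives:
$$\|af\|_{1+\alpha}\le |a|_0\|f\|_{1+\alpha}+[a]_t^{((1+\alpha)/2)}|f|_0+\|a\|_\alpha|Df|_0+\|Da\|_\alpha\|f\|_\alpha,$$
and (i) applies to the last three terms. \hfill$\Box$
\vspace{.4cm}

\textbf{6. The linear system.} We use the following classical facts about one scalar equation on a uniformly $C^{2+\alpha}$ open set, bounded or not (\cite[Ch.~IV, Theorems 5.2 and 5.3]{LSU}; see also \cite[section 5.1]{L}). Let $f\in C^{\alpha,\alpha/2}(Q^T)$, and consider the problem $Lz=f$, $z_{|t=0}=0$, for $z\in C^{2+\alpha,1+\alpha/2}(Q^T)$.
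\vspace{.2cm}

(D) If $f=0$ on $\partial D\times\{0\}$, there is a unique solution with $z=0$ on $S^T$. It satisfies $\|z\|\le C\|f\|_\alpha$.

(N) If $b\in C^{1+\alpha,(1+\alpha)/2}(S^T)$ vanishes at $t=0$, there is a unique solution with $z_\nu=b$ on $S^T$. It satisfies $\|z\|\le C(\|f\|_\alpha+\|b\|_{1+\alpha})$.
\vspace{.2cm}

The constant for $T=1$ serves for every $T\le1$: extend the data to be constant in time for $t\ge T$, which does not change their norms.
\vspace{.2cm}

\textbf{Proposition 6.1.} There are $T_0>0$ and $M$ such that, for all $T\le T_0$, the map $P_1:X\to Y$ is an isomorphism with $\|P_1^{-1}\|\le M$.
\vspace{.2cm}

\emph{Proof. Step 1: $\theta=0$.} The equation $P_0V=(f,b)$ says that $LV=f$ and:
$$\psi_\nu=(D\varphi_0^{\top})^{-1}(b+\lambda^2v_\nu Du_0)\qquad\mbox{on }S^T.$$
We first find $v$ from (D). The right-hand side above is then known and vanishes at $t=0$, so (N) gives each component of $\psi$. Thus $P_0$ is an isomorphism, and:
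$$\|V\|\le C\|P_0V\|_Y.\eqno(6.1)$$

\emph{Step 2: an estimate uniform in $\theta$.} Let $V\in X$ and $P_\theta V=(f,b)$. Put $\ell=\nu^jF_{0j}\in C^{1+\alpha}(\bar D;\R^{n+1})$ and $Z=(\la V_i,\ell\ra_*)_{i=1}^n$, so that $Z=B(V,F_0)$ on $S^T$. Then $P_0V=(f,b-\theta Z)$, and by (6.1) it suffices to estimate $Z$. The symmetry (2.1) gives its normal component in terms of the data:
$$(1+\theta)\,\nu\cdot Z=\nu\cdot b\qquad\mbox{on }S^T.\eqno(6.2)$$

Up to a small error, $Z$ is a gradient, so (6.2) is a Neumann condition. To see this, let $\epsilon>0$. Mollifying a bounded Lipschitz extension of $\ell$, we obtain $m:\R^n\to\R^{n+1}$, bounded together with each of its derivatives, with $|m-\ell|_0\le\epsilon$. Constants that depend also on $m$ are written $C_\epsilon$. The scalar function $s=\la V,m\ra_*$ vanishes at $t=0$ and satisfies:
$$Ds=Z+E,\qquad E=\big(\la V_i,m-\ell\ra_*+\la V,m_i\ra_*\big)_{i=1}^n,$$
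$$Ls=\la f,m\ra_*-a^{ij}\big(2\la V_i,m_j\ra_*+\la V,m_{ij}\ra_*\big),\qquad
{s_\nu}_{|S^T}=\frac{\nu\cdot b}{1+\theta}+\nu\cdot E.$$
By Lemma 5.1:
$$\|E\|_{1+\alpha}\le(C\epsilon+C_\epsilon\delta)\|V\|,\qquad \|Ls\|_\alpha\le C_\epsilon\|f\|_\alpha+C_\epsilon\delta\|V\|.$$
Applying the estimate in (N) to $s$, we get:
$$\|Z\|_{1+\alpha}\le\|s\|+\|E\|_{1+\alpha}\le C_\epsilon\|(f,b)\|_Y+(C\epsilon+C_\epsilon\delta)\|V\|.$$
Therefore, by (6.1):
$$\|V\|\le C_\epsilon\|(f,b)\|_Y+(C\epsilon+C_\epsilon\delta)\|V\|.$$
Choose $\epsilon$ with $C\epsilon\le1/4$, and then $T_0$ so that $C_\epsilon\delta\le1/4$ for $T\le T_0$. With $M=2C_\epsilon$, we conclude:
$$\|V\|\le M\|P_\theta V\|_Y\qquad\mbox{for all }V\in X,\ \theta\in[0,1].\eqno(6.3)$$

\emph{Step 3.} The method of continuity \cite[Theorem 5.2]{GT} states that if bounded linear operators $P_\theta=(1-\theta)P_0+\theta P_1$ between Banach spaces satisfy (6.3) and $P_0$ is onto, then $P_1$ is onto. Injectivity and the bound on $P_1^{-1}$ follow from (6.3). \hfill$\Box$
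\vspace{.2cm}

\emph{Remark 6.1.} On $\partial D$ the null vector $\ell$ is $*$-orthogonal to the tangent hyperplane of $F_0$. So $\la V,\ell\ra_*$ is a multiple of $\la V,N\ra$ there, and $s$ is essentially the normal displacement of the hypersurface.
\vspace{.4cm}

\textbf{7. Local existence and uniqueness.} We keep the admissible map $F_0$, and set $R_0=1+2M\|a^{ij}F_{0ij}\|_\alpha$. This number does not depend on $T$.
\vspace{.2cm}

\textbf{Proposition 7.1.} For each $R\ge R_0$ there is $T_R>0$ such that, for all $T\le T_R$, equation (4.1) has exactly one solution in the ball $X_R=\{V\in X:\|V\|\le R\}$.
\vspace{.2cm}

\emph{Proof.} Let $V,W\in X_R$, $F=F_0+V$ and $G=F_0+W$. By Lemma 5.1(i):
$$\|DV\|_\alpha+\|DW\|_\alpha\le C\delta R,\qquad \|DF-DG\|_\alpha\le C\delta\|V-W\|.$$
If $\delta R$ is small, the matrices $g_F=(g_{ij}(DF))$ and $g_G$ are therefore close to $g_{F_0}$ in the Banach algebra of matrix-valued $C^{\alpha,\alpha/2}$ functions. By the Neumann series, they have inverses of norm at most $C$. The identity $g_F^{-1}-g_G^{-1}=g_F^{-1}(g_G-g_F)g_G^{-1}$ then gives:
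$$\|g^{ij}(DF)-g^{ij}(DG)\|_\alpha\le C\delta\|V-W\|,\qquad \|g^{ij}(DG)-a^{ij}\|_\alpha\le C\delta R.\eqno(7.1)$$
In particular ${\cal R}$ maps $X_R$ to $Y$. The two components of ${\cal R}(V)-{\cal R}(W)$ are:
$$(g^{ij}(DF)-g^{ij}(DG))F_{ij}+(g^{ij}(DG)-a^{ij})(V-W)_{ij},$$
$$-B(V-W,V)-B(W,V-W).$$
We estimate the first by (7.1). For the second we use Lemma 5.1(iii), with $a$ an entry of $DV$ or $DW$ and $f$ an entry of $D(V-W)$; here $|a|_0\le C\delta R$ and $\|a\|_{1+\alpha}\le R$. The result is:
$$\|{\cal R}(V)-{\cal R}(W)\|_Y\le C(1+R)\,\delta\,\|V-W\|.$$
So for all small $T$ the map $P_1^{-1}{\cal R}$ has Lipschitz constant at most $1/2$ on $X_R$. Since $\|P_1^{-1}{\cal R}(0)\|\le M\|a^{ij}F_{0ij}\|_\alpha\le R/2$, it maps $X_R$ to itself, and has exactly one fixed point there. \hfill$\Box$
\vspace{.3cm}

\emph{Proof of Theorem 1.1. Existence.} Take $F_0$ from Lemma 3.1 and $V$ from Proposition 7.1, with $R=R_0$. Then $F=F_0+V$ solves (1.1), with $u=0$ and $B(F,F)=0$ on $S^T$. By (5.1) and Lemma 5.1(ii), $\psi(t)$ has Lipschitz constant at most $C\delta R_0$ on $\bar D$. Fix $T$ so small that this is at most $1/4$. All choices so far depend only on $\Sigma_0$.

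Now $\varphi(t)-\mbox{id}$ has Lipschitz constant at most $1/2$ on $\bar D$. Hence $|D\varphi-\mathbb I|\le1/2$, and Lemma 2.1 gives (1.2). Moreover $\varphi(t)$ is bi-Lipschitz on $\bar D$, and is a diffeomorphism of $D$ onto an open set $D(t)$ with boundary $\varphi(t)(\partial D)$. Composition with a Lipschitz map preserves $C^\alpha$, so by the chain rule $\varphi(t)^{-1}$ and $w(t)=u(t)\circ\varphi(t)^{-1}$ are $C^{2+\alpha}$. The boundary charts of $D$, transported by $\varphi(t)$, show that $D(t)$ is uniformly $C^{2+\alpha}$. By construction, $F(t)$ parametrizes the graph of $w(t)$.
\vspace{.2cm}

\emph{Uniqueness.} Let $G\in C^{2+\alpha,1+\alpha/2}(Q^T;\R^{n+1})$ be another solution with initial value $F_0$. Let $t_0$ be the largest time such that $G=F$ on $[0,t_0]$, and suppose $t_0<T$. The map $F(t_0)$ is admissible, since $|D\varphi-\mathbb I|\le1/2$ and since $u$, $B(F,F)$ and $g^{ij}u_{ij}=u_t$ vanish on $S^T$. Take it as the initial map in sections 4--7, with time measured from $t_0$.

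By Lemma 2.1, both $F-F(t_0)$ and $G-F(t_0)$ belong to the corresponding space $X$ and solve (4.1). Choose $R$ larger than the new $R_0$ and than their norms on $[t_0,T]$. By Proposition 7.1 they agree on some interval $[t_0,t_0+T']$ with $T'>0$. This contradicts the choice of $t_0$. \hfill$\Box$
\vspace{.5cm}

\emph{Appendix}: \textbf{Proof of Lemma 3.1.}
\vspace{.2cm}

On $\partial D$ the vector $Dw_0$ is normal and has length $\beta_0/\beta$. So the inverse metric of the graph there is $\gamma^{ij}=\delta^{ij}-\beta_0^2\nu^i\nu^j$, and $\gamma^{ij}\nu^i\nu^j=\beta^2$. Define:
$$K=-\beta_0^{-2}(\gamma^{ij}w_{0ij})\,Dw_0\in C^\alpha(\partial D;\R^n).$$
We first find $\chi\in C^{2+\alpha}(\R^n;\R^n)$ with:
$$\chi=0,\qquad D\chi=0,\qquad \chi_{ij}=\nu^i\nu^jK\qquad\mbox{on }\partial D.\eqno({\rm A}.1)$$

Whitney's theorem \cite[Ch.~VI, Theorem 4]{S} reads as follows. Let $f^{(\sigma)}$, for multi-indices $|\sigma|\le2$, be bounded functions on a closed set $\Gamma\subset\R^n$ such that, for all $x,y\in\Gamma$:
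$$\Big|f^{(\sigma)}(x)-\sum_{|\sigma+\rho|\le2}f^{(\sigma+\rho)}(y)\frac{(x-y)^\rho}{\rho!}\Big|\le C|x-y|^{2+\alpha-|\sigma|}.$$
Then there is $f\in C^{2+\alpha}(\R^n)$ with $\partial^\sigma f=f^{(\sigma)}$ on $\Gamma$.

For the jet (A.1), the condition with $|\sigma|=2$ is the H\"older continuity of $\nu^i\nu^jK$. For $|\sigma|=1$ and $|\sigma|=0$ the left-hand sides are at most $Cq$ and $Cq^2$ respectively, where $q=|\la\nu(y),x-y\ra|$. Since $\partial D$ is uniformly $C^2$, we have $q\le C\min\{|x-y|,|x-y|^2\}$. Hence $q\le C|x-y|^{1+\alpha}$ and $q^2\le C|x-y|^{2+\alpha}$, and $\chi$ exists.
\vspace{.2cm}

Let $d$ be the distance to $\partial D$. By (A.1), $|\chi|\le Cd^2$ and $|D\chi|\le Cd$. Mollify the characteristic function of $\{d<2\epsilon\}$ at scale $\epsilon$. This gives a cutoff $\zeta$, equal to $1$ on $\{d<\epsilon\}$ and to $0$ on $\{d>3\epsilon\}$, with $|D^k\zeta|\le C_k\epsilon^{-k}$. Then $|D(\zeta\chi)|\le C\epsilon$. Fix $\epsilon$ so that this is at most $1/4$, and set:
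$$\varphi_0=\mbox{id}+\zeta\chi.$$
For $0\le\theta\le1$, the map $\mbox{id}+\theta\zeta\chi$ is a diffeomorphism of $\R^n$ fixing each point of $\partial D$. By continuity in $\theta$, it preserves each component of $\R^n\setminus\partial D$. Thus $\varphi_0(D)=D$.

Let $u_0=w_0\circ\varphi_0$. As $\varphi_0$ is Lipschitz, the chain rule gives $DF_0\in C^{1+\alpha}(\bar D)$. On $\partial D$, the map $F_0$ has the same 1-jet as $x\mapsto[x,w_0(x)]$. So $u_0=0$ there, $B(F_0,F_0)=0$ by Lemma 2.1, and:
$$g^{ij}(DF_0)u_{0ij}=\gamma^{ij}\big(w_{0ij}+\la Dw_0,\chi_{ij}\ra\big)=\gamma^{ij}w_{0ij}+\beta^2\la Dw_0,K\ra=0.$$
Hence $F_0$ is admissible. \hfill$\Box$

\end{document}
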